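# Necessary and sufficient conditions for embedding reduced amalgamated free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard and Dykema proved that expectation-preserving embeddings of the factors induce an embedding of reduced amalgamated free product C\*-algebras. We strengthen this theorem in two directions. For an arbitrary target algebra, we give a necessary and sufficient condition for homomorphisms of the factors to extend to the reduced product. When the target is itself a reduced free product, we prove a converse: a homomorphism can exist only if the expectations are preserved. Over the scalars the converse holds with the single exception of $\mathbb C^2*\mathbb C^2$, and over a general amalgam it holds under an infinite-index hypothesis. We also determine exactly which families of unital completely positive maps on the factors have a common extension to the reduced product.

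## 1. Introduction

Throughout, $I$ is a set with at least two elements, $B\subset A_i$ $(i\in I)$ are unital inclusions of C\*-algebras, and $E_i:A_i\to B$ are conditional expectations. An expectation is *nondegenerate* if its GNS representation is faithful. We write $A=*_B(A_i,E_i)$ for the reduced amalgamated free product and $A_{\rm full}$ for the full one. If some $E_i$ is degenerate, $A$ means the vertex-reduced product, recalled in §2.

A *reduced word* is a product $a_1\cdots a_n$ with $a_k\in A_{i_k}^\circ:=\ker E_{i_k}$ and $i_k\ne i_{k+1}$. Representations are unital, and (u)cp means (unital) completely positive.

### 1.1. Known results

**Theorem (Blanchard–Dykema [BD, Theorem 1.3]).** *Let $B\subset\tilde B$ and $A_i\subset\tilde A_i$ be compatible inclusions, not necessarily unital. Let $\tilde E_i:\tilde A_i\to\tilde B$ be nondegenerate conditional expectations that restrict to nondegenerate expectations $F_i:A_i\to B$. Then the inclusions extend to an embedding $*_B(A_i,F_i)\to *_{\tilde B}(\tilde A_i,\tilde E_i)$.*

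This is a partial answer to [BD, Question 1], which asks whether freely independent copies of the $A_i$ in a C\*-algebra $D$ give a homomorphism $A\to D$. In general they do not, by an example of Dykema and Rørdam recalled in [BD]. Extending an argument of Choda, Blanchard and Dykema also construct free products of expectation-preserving ucp maps [BD, Theorem 2.2].

The strongest later results that I know of are the following.

- Hasegawa [Has] proved that representations of the factors extend to $A$ whenever there are *projections* $Q_i$ satisfying $Q_iaQ_i=E_i(a)Q_i$, with $Q_1+Q_2=1$ in the case of two factors. This implies the Blanchard–Dykema theorem. As he notes, it also applies to the vertex-reduced products of Fima and Germain [FG]. The condition is sufficient but not necessary (see §4).
- Gao and Kunnawalkam Elayavalli [GK, Corollary 1.2], generalizing work of Skoufranis [Sk] and Pisier [Pi], proved the embedding theorem when the target is an ultraproduct of reduced amalgamated free products.
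- Klisse and Pagliero [KP] used Hasegawa's relations to characterize the existence of an expectation-preserving embedding of $A_1*_BA_2$ into an ultrapower of $A_1$ that fixes $A_1$.
- For unitary representations of free groups, an exact criterion is known. A representation is tempered if and only if it has a boundary realization, and such realizations correspond to tuples of positive operators fixed by a transfer operator. See Hebisch, Kuhn and Steger [HKS].

### 1.2. The exact extension criterion

Let $\theta_i:A_i\to\mathcal B(H)$ be ucp maps that restrict to a common representation $\beta$ of $B$. They are then $B$-bimodule maps. Boca's theorem [Bo] (see also [DK]) states that there is a unique ucp map $*\theta_i:A_{\rm full}\to\mathcal B(H)$ that extends $\beta$ and sends each reduced word $a_1\cdots a_n$ to $\theta_{i_1}(a_1)\cdots\theta_{i_n}(a_n)$. If the $\theta_i$ are representations, this is the representation they generate.

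**Definition.** A *ping-pong family* for $(\theta_i)$ is a family of positive contractions $q_i\in\beta(B)'$ such that $\sum_i(1-q_i)\le1$ and
$$
\Big\|\sum_k\theta_i(a_k)q_i^{1/2}h_k\Big\|^2\le\sum_{k,l}\big\langle h_k,\beta(E_i(a_k^*a_l))h_l\big\rangle \tag{P}
$$
for every $i$ and all finite families $a_k\in A_i$, $h_k\in H$. We put $p_i=1-q_i$, and call $p_\varnothing=1-\sum_ip_i$ the *defect*.

Each inequality (P) involves only one factor. If $\theta_i$ is a representation, (P) says that $\beta\circ E_i-q_i^{1/2}\theta_i(\cdot)q_i^{1/2}$ is cp.

**Theorem 1.** *Let the $E_i$ be arbitrary conditional expectations.*

*(a) If $(\theta_i)$ has a ping-pong family, then $*\theta_i$ factors through a ucp map on $A$.*

*(b) Representations $\theta_i$ that agree on $B$ extend to a representation of $A$ if and only if they have a ping-pong family.*

*(c) This representation is contained in a Fock representation (§2) if and only if the family can be chosen so that the range of its defect is cyclic.*

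This gives an exact answer to [BD, Question 1], with amalgamation.

**Corollary 2.** *Let the $E_i$ be nondegenerate and let $D\subset\mathcal B(H)$ be any unital C\*-algebra. Let $\kappa_i:A_i\to D$ be unital \*-homomorphisms with a common injective restriction $\beta$ to $B$. Suppose that some conditional expectation $\Psi$ of $D$ onto a subalgebra containing $\beta(B)$ vanishes on the images of all reduced words. Here $\Psi$ may be degenerate.*

*Then the $\kappa_i$ extend to an embedding $A\to D$ if and only if there are positive contractions $q_i\in\beta(B)'$ such that*
$$\sum_i(1-q_i)\le1\qquad\text{and}\qquad \beta\circ E_i-q_i^{1/2}\kappa_i(\cdot)q_i^{1/2}\ \text{ is cp for every }i.$$

### 1.3. The converse of the Blanchard–Dykema theorem

Say that $E_i$ has *properly infinite index* if, for every nonzero $b\in B_+$ and every $\varepsilon>0$, there are $y_1,\dots,y_n\in A_ib$ with
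$$\Big\|\sum_k y_ky_k^*\Big\|=1,\qquad \big\|[E_i(y_k^*y_l)]_{k,l}\big\|<\varepsilon .$$
Write the GNS module of $E_i$ as $X_i=B\oplus X_i^\circ$.

**Theorem 3.** *In the setting of the Blanchard–Dykema theorem, let $E_i:A_i\to B$ be any nondegenerate conditional expectations, not assumed to be related to the $\tilde E_i$. Assume one of the following.*

*(a) Some $E_{i_0}$ has properly infinite index, and $B$ acts faithfully on the left of $\bigoplus_{j\ne i_0}X_j^\circ$.*

*(b) $B=\mathbb C$, every $A_i\neq\mathbb C$, and either $|I|\ge3$ or some $A_i\not\cong\mathbb C^2$.*

*Then the following are equivalent:*

1. *the inclusions $A_i\subset\tilde A_i$ extend to a \*-homomorphism $*_B(A_i,E_i)\to *_{\tilde B}(\tilde A_i,\tilde E_i)$;*
2. *they extend to an embedding;*
3. *$\tilde E_i|_{A_i}=E_i$ for every $i$.*

*For two factors $A_1=A_2=\mathbb C^2$ over $\mathbb C$, the implication $1\Rightarrow3$ is false.*

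Hypothesis (a) holds when $B$ is simple, one expectation has infinite Pimsner–Popa index, and another factor differs from $B$. It also holds for $C_r^*(\Gamma_1*_\Lambda\Gamma_2)$ when $[\Gamma_1:\Lambda]=\infty$ and $\Gamma_2\ne\Lambda$. Both claims are checked in §4.

### 1.4. Common extensions of arbitrary ucp maps

Ucp maps that agree on $B$ always have a common ucp extension to $A_{\rm full}$ [DK]. For the reduced product the answer is as follows.

**Theorem 4.** *Let $\theta_i:A_i\to\mathcal B(H)$ be ucp maps with a common restriction $\theta_B$ to $B$, not necessarily multiplicative. They have a common ucp extension to $A$ if and only if there are cp maps $\chi_i:B\to\mathcal B(H)$ and $\Gamma_i=[\Gamma_i^{st}]:A_i\to M_2(\mathcal B(H))$ such that*
$$\Gamma_i^{11}=\theta_i,\qquad\Gamma_i^{22}=\chi_i\circ E_i,\qquad\Gamma_i^{12}|_B=\Gamma_i^{21}|_B=\chi_i,$$
*and $\theta_B-\sum_{i\in I_0}(\theta_B-\chi_i)$ is cp for every finite $I_0\subset I$.*

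Uhlmann's transition probability ${\rm Fid}(\omega,\phi)$ of two states [Uh] is the supremum of $|\langle\xi,\eta\rangle|^2$ over unit vectors $\xi,\eta$ that implement $\omega,\phi$ in a common representation.

**Corollary 5.** *States $\omega_i$ on the $A_i$ have a common extension to a state on $*_{\mathbb C}(A_i,\phi_i)$ if and only if*
$$\sum_i\big(1-{\rm Fid}(\omega_i,\phi_i)\big)\le1 .$$

To my knowledge Theorems 1, 3 and 4 are new, apart from the special cases credited above and in §4. I do not claim that the condition in Theorem 1(a) is necessary for non-multiplicative maps. Theorem 3 leaves open the nonscalar amalgams that fail hypothesis (a).

The proof of Theorem 1 uses Boca's theorem but none of the earlier embedding theorems. It borrows two ideas. One is to split a word into a left part, one letter and a right part, as in the Khintchine inequalities of Ricard and Xu [RX]. The other is the Julg–Valette comparison of vertex and edge representations, as used in [FG] and [Has].

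## 2. Preliminaries

Inner products are linear in the second variable, and tensor products are over $B$. The algebraic amalgamated free product $\mathfrak A$ is spanned by $B$ and the reduced words. Put
$$X=B\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2,\dots,i_{n-1}\ne i_n}X_{i_1}^\circ\otimes\cdots\otimes X_{i_n}^\circ .$$
Let $X^{(j)}$ be the sum of $B$ and the summands with $i_n\ne j$. For a reduced word $w=a_1\cdots a_n$, write $\hat w=\hat a_1\otimes\cdots\otimes\hat a_n$.

If $K$ carries a representation of $B$, the *Fock representation* $\lambda_K$ acts on $X\otimes K$. The algebra $B$ acts on the left. For $a,c\in A_i^\circ$ and a tensor $\zeta$ that does not begin with the index $i$,
$$a\zeta=\hat a\otimes\zeta,\qquad a(\hat c\otimes\zeta)=\big(ac-E_i(ac)\big)^{\wedge}\otimes\zeta+E_i(ac)\zeta. \tag{1}$$
We call $K=B\otimes K$ the *root*. Let $\ell(w):K\to X\otimes K$ be the map $h\mapsto\hat w\otimes h$. For the empty word, $\ell(1)$ is the inclusion of the root.

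If $\nu$ is a representation of $A_j$ on $K$, the *induced representation* $\pi_\nu$ acts on $X^{(j)}\otimes K$ by the same formulas, except that $A_j$ acts on the root through $\nu$. In this space we regard root vectors as beginning with $j$. The Fock representation $\lambda_K$ is induced from the representation of $A_j$ on $X_j\otimes K$.

We define $A$ as the separated completion of $\mathfrak A$ for the seminorm $\|x\|_A=\sup_{j,\nu}\|\pi_\nu(x)\|$. This is the vertex-reduced product of [FG]. For nondegenerate $E_i$ it is Voiculescu's reduced product. Indeed, each $\pi_\nu$ is then a representation of Voiculescu's algebra, induced through its conditional expectation onto $A_j$ [BD, Lemma 1.1 and Explication 1.2].

A *sharp family* for $(\theta_i)$ consists of projections $Q_i\in\beta(B)'$ such that the projections $P_i=1-Q_i$ are pairwise orthogonal and
$$Q_i\theta_i(a)Q_i=\beta(E_i(a))Q_i\qquad(a\in A_i).$$
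A sharp family is a ping-pong family, by the Schwarz inequality $[\theta_i(a_k)^*\theta_i(a_l)]\le[\theta_i(a_k^*a_l)]$.

Both $\lambda_K$ and $\pi_\nu$ have sharp families: let $P_i$ project onto the tensors that begin with $i$. Taking a direct sum, we see that **$A$ has a faithful representation with a sharp family.**

## 3. Proof of Theorem 1

Fix a ping-pong family, and put $\theta=*\theta_i$. A *$B$-map* is a bounded operator that intertwines the actions of $B$.

**Lemma 6.** *Let $S:K\to H$ be a $B$-map with $SS^*\le q_i$. Then $\hat a\otimes\xi\mapsto\theta_i(a)S\xi$ defines a $B$-map $S':X_i^\circ\otimes K\to H$ with $S'S'^*\le p_i$.*

*Proof.* By (P), the map $\hat a\otimes h\mapsto\theta_i(a)q_i^{1/2}h$ is a contractive $B$-map from $X_i\otimes H=H\oplus(X_i^\circ\otimes H)$ to $H$. On the first summand it is $q_i^{1/2}$. Its restriction $C$ to the second summand therefore satisfies $q_i+CC^*\le1$.

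Since $SS^*\le q_i$, we have $S=q_i^{1/2}Y$, where $Y$ is a weak cluster point of the contractive $B$-maps $(q_i+\varepsilon)^{-1/2}S$ as $\varepsilon\to0$. Take $S'=C(1\otimes Y)$. ∎

Put $\mathcal F=X\otimes H$ and $\mathcal F^{(j)}=X^{(j)}\otimes H$. A subscript $m$ denotes the part of length $m$. Given a reduced word $w=a_1\cdots a_m$, write $t_k=\theta_{i_k}(a_k)$.

**Lemma 7.** *For every $m\ge0$, the following formulas define contractions:*
$$L_{j,m}:\mathcal F_m^{(j)}\to H,\qquad \hat w\otimes h\mapsto t_1\cdots t_m\,p_jh,$$
$$R_m:\mathcal F_m\to H,\qquad \hat w\otimes h\mapsto (t_1q_{i_1})\cdots(t_mq_{i_m})h .$$

*Proof.* We show by induction that the restriction $S_i$ of $L_{j,m}$ to the tensors beginning with $i$ is a $B$-map with $S_iS_i^*\le p_i$. For $m=0$ this is the inequality $p_j^2\le p_j$. If it holds for $m$, then the restriction $S$ of $L_{j,m}$ to the tensors not beginning with $i$ satisfies
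$$SS^*\le\sum_{k\ne i}p_k\le q_i.$$
Lemma 6 gives the assertion for $m+1$. Hence $L_{j,m}L_{j,m}^*\le\sum_ip_i\le1$.

Next, $R_0=1$. Suppose that $R_m$ is a contractive $B$-map, and let $S$ be the restriction of $q_iR_m$ to the tensors not beginning with $i$. Then $SS^*\le q_i^2\le q_i$. The map $S'$ of Lemma 6 is the restriction of $R_{m+1}$ to the tensors beginning with $i$. So $R_{m+1}$ is a $B$-map with $R_{m+1}R_{m+1}^*\le\sum_ip_i\le1$. ∎

**Lemma 8.** *For each $j$ there is a linear map $\Delta_j:A\to\mathcal B(\mathcal F^{(j)})$ of norm at most $2$ that vanishes on $B$ and satisfies, on reduced words,*
$$\Delta_j(a_1\cdots a_n)=\sum_{k:\,i_k=j}\ell(a_1\cdots a_{k-1})\,\theta_j(a_k)\,\ell(a_n^*\cdots a_{k+1}^*)^* .$$

*Proof.* Let $\nu$ be a Stinespring dilation of $\theta_j$ on $K\supset H$. The subspace $H$ reduces $\nu(B)$, because $\theta_j|_B$ is multiplicative. Let $J:X^{(j)}\otimes K\to X\otimes K$ be the inclusion. For $a\in A_i^\circ$, formula (1) gives
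$$J\pi_\nu(a)-\lambda_K(a)J=\begin{cases}0,&i\ne j,\\ \big(\ell(1)\nu(a)-\ell(a)\big)\ell(1)^*,&i=j.\end{cases}$$
Telescoping along $w=a_1\cdots a_n$, we obtain
$$\pi_\nu(w)-J^*\lambda_K(w)J=\sum_{k:\,i_k=j}J^*\lambda_K(a_1\cdots a_{k-1})\big(\ell(1)\nu(a_k)-\ell(a_k)\big)\ell(1)^*\pi_\nu(a_{k+1}\cdots a_n).$$

Suppose $i_k=j$. Then $J^*\ell(a_1\cdots a_k)=0$. Also, $a_n^*\cdots a_{k+1}^*$ does not end with the index $j$, so $\pi_\nu(a_n^*\cdots a_{k+1}^*)\ell(1)=\ell(a_n^*\cdots a_{k+1}^*)$. Thus the $k$-th term equals
$$\ell(a_1\cdots a_{k-1})\,\nu(a_k)\,\ell(a_n^*\cdots a_{k+1}^*)^*.$$
Let $\Delta_j(x)$ be the compression of $\pi_\nu(x)-J^*\lambda_K(x)J$ to $X^{(j)}\otimes H$. ∎

### Proof of (a)

Fix $0<r<1$. Let $\theta^{(r)}$ be the Boca product of the maps $r\theta_i+(1-r)\beta\circ E_i$. It is ucp on $A_{\rm full}$, and $\theta^{(r)}(w)=r^n\theta(w)$ for reduced words of length $n$.

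Define $L_j:\mathcal F^{(j)}\to H$ and $R:\mathcal F\to H$ to be $r^mL_{j,m}$ and $r^mR_m$ on the parts of length $m$. By Lemma 7, both have norm at most $(1-r^2)^{-1/2}$. Let $R^{(j)}$ be the restriction of $R$ to $\mathcal F^{(j)}$.

Let $I_0\subset I$ be finite, and let $\mathfrak A_0\subset\mathfrak A$ be generated by the $A_i$ with $i\in I_0$. We claim that
$$\theta^{(r)}(x)=\ell(1)^*\lambda_H(x)R^*+r\sum_{j\in I_0}L_j\,\Delta_j(x)\,R^{(j)*}\qquad(x\in\mathfrak A_0). \tag{2}$$
For $x\in B$, both sides equal $\beta(x)$. For a reduced word $x=a_1\cdots a_n$, the right side is $r^n$ times
$$(q_{i_1}t_1)\cdots(q_{i_n}t_n)+\sum_{k=1}^nt_1\cdots t_{k-1}\,(p_{i_k}t_k)\,(q_{i_{k+1}}t_{k+1})\cdots(q_{i_n}t_n).$$
Since $p_i+q_i=1$, this telescopes to $t_1\cdots t_n$. This proves (2), and it follows that
$$\|\theta^{(r)}(x)\|\le\frac{1+2|I_0|}{1-r^2}\,\|x\|_A\qquad(x\in\mathfrak A_0).$$

Let $C_0$ be the closure of $\mathfrak A_0$ in $A_{\rm full}$. The estimate shows that the contraction $\theta^{(r)}|_{C_0}$ vanishes on the kernel of $C_0\to A$. It is therefore contractive for the quotient norm, which is the norm of $A$.

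Thus $\|\theta^{(r)}(x)\|\le\|x\|_A$ for all $x\in\mathfrak A$. Letting $r\to1$ shows that $\theta$ factors through $A$. The resulting map is cp, because positive matrices over $A$ lift to positive matrices over $A_{\rm full}$. ∎

### Proof of (b)

Sufficiency follows from (a). Conversely, suppose that $\theta$ is a representation of $A$. Realize $A\subset\mathcal B(K)$ with a sharp family $(Q_i)$. By Arveson's extension theorem, $\theta$ extends to a ucp map $\Theta:\mathcal B(K)\to\mathcal B(H)$. This is an $A$-bimodule map, since $A$ lies in its multiplicative domain.

Put $q_i=\Theta(Q_i)$. These positive contractions commute with $\beta(B)$, and $\sum_i(1-q_i)\le1$. The Schwarz inequality for the elements $a_kQ_i$, with $a_k\in A_i$, gives
$$\big[q_i\,\theta_i(a_k^*a_l)\,q_i\big]\le\big[q_i^{1/2}\beta(E_i(a_k^*a_l))q_i^{1/2}\big].$$
This is (P) for vectors $h_k$ in the range of $q_i^{1/2}$, and hence for vectors in its closure.

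Let $s\in\beta(B)'$ be the projection onto that closure. Replacing arbitrary vectors $h_k$ by $sh_k$ leaves the left side of (P) unchanged and does not increase the right side. So (P) holds in general. ∎

### Proof of (c)

Define $T(\hat w\otimes h)=\theta(w)p_\varnothing^{1/2}h$, including for the empty word. We have $p_\varnothing+\sum_{k\ne i}p_k=q_i$. So Lemma 6 and induction on $n$ show that the restriction $S$ of $T$ to the tensors of length at most $n$ that begin with $i$ satisfies $SS^*\le p_i$. Hence $T:\mathcal F\to H$ is a contraction.

Since $T\lambda_H(x)\ell(1)=\theta(x)p_\varnothing^{1/2}$ and the root is cyclic, $T$ intertwines $\lambda_H$ with $\theta$. If the range of $p_\varnothing$ is cyclic, then $T$ has dense range. The polar decomposition of $T^*$ then embeds $\theta$ in $\lambda_H$.

Conversely, let $V:H\to X\otimes K$ be an isometric intertwiner. The argument for (b), with $\Theta=V^*(\cdot)V$, gives a ping-pong family with defect $V^*\ell(1)\ell(1)^*V$. The closure of its range is $\overline{V^*\ell(1)K}$. This subspace is cyclic, because the root is cyclic and $V^*$ is a surjective intertwiner. ∎

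**Remark.** For von Neumann algebras with normal nondegenerate $E_i$ and normal representations $\theta_i$, the condition in (c) characterizes the existence of a *normal* extension to the von Neumann amalgamated free product. Indeed, $\lambda_H$ is then normal, and every normal representation is contained in a multiple of the defining Fock representation.

## 4. Consequences and examples

**Proof of Corollary 2.** By Theorem 1(b), it remains only to show that an extension $\kappa:A\to D$ is injective. Let $E:A\to B$ be the free product expectation. Then $\Psi\circ\kappa=\beta\circ E$. So $\kappa(x)=0$ implies $E(y^*x^*xy)=0$ for all $y\in A$. Since $E$ is nondegenerate, $x=0$. ∎

**The earlier theorems.** Hasegawa's extension criterion is the case of a sharp family. For the Blanchard–Dykema theorem, use the sharp family of a faithful representation of the larger free product, cut down by $1_B$ in the nonunital case. The same choice in Theorem 1(a) gives [BD, Theorem 2.2]. For the embedding in [GK], use the ultraproduct of these sharp families, acting on the ultraproduct of the Hilbert spaces.

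**Projections do not suffice.** Let $B=H=\mathbb C$ and $A_i=\mathbb C^2$, and let $\theta_i$ be evaluation at a point of mass $m_i\in(0,1)$. Then (P) says $q_i\le m_i$. We recover the familiar fact that these characters extend exactly when $\sum_i(1-m_i)\le1$. There is never a sharp family.

**The constant in Theorem 1(a) is optimal.** Let $A=C_r^*(\mathbb F_n)$, the reduced product of $n$ copies of $C^*(\mathbb Z)$. Let $\theta_i$ be the state given by $k\mapsto s^{|k|}$, where $0<s<1$. These maps do not preserve the traces. Here (P) says $q_i\le(1-s^2)/(1+s^2)$, so a ping-pong family exists exactly when $(2n-1)s^2\le1$. The Boca product is $g\mapsto s^{|g|}$. By Haagerup [Haa], this is exactly the range in which it is continuous on $C_r^*(\mathbb F_n)$.

**The exception in Theorem 3.** Let $A_1=A_2=\mathbb C^2$ with the uniform states $\phi_i$. For any representation $\theta_i$, the map $\phi_i(\cdot)1-\frac12\theta_i$ equals $\frac12\theta_i\circ{\rm flip}$, which is cp. So $q_1=q_2=\frac12$ is always a ping-pong family, and $A=A_{\rm full}$. Hence $A$ maps onto the reduced product for every other pair of faithful states.

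**Hypothesis (a) of Theorem 3.** Suppose that $B$ is simple and $E_i$ has infinite Pimsner–Popa index. Then there are positive norm-one elements $x\in A_i$ with $\|E_i(x)\|$ arbitrarily small. Given $0\ne b\in B_+$, write $1=\sum_{k=1}^Nc_kb^2c_k^*$ with $c_k\in B$. One of the elements $y=x^{1/2}c_kb$ has $\|y\|^2\ge1/N$, while $\|E_i(y^*y)\|\le\|E_i(x)\|$. So the index is properly infinite. Moreover, if $E_j$ is nondegenerate and $A_j\ne B$, then $X_j^\circ\ne0$, and the simple algebra $B$ acts faithfully on it.

For groups $\Lambda<\Gamma_1$ of infinite index, take $y_k=g_kb$ with the $g_k$ in distinct left cosets. Then $\|[E_1(y_k^*y_l)]\|=\|b\|^2$, whereas $\|\sum_{k\le n}y_ky_k^*\|\ge n\tau(b^2)$ for the canonical trace $\tau$. If $g\in\Gamma_2\setminus\Lambda$, then $d\hat g\ne0$ for every nonzero $d\in C^*_r(\Lambda)$, which gives the required faithfulness.

## 5. Proof of Theorem 3

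The implication $3\Rightarrow2$ is the Blanchard–Dykema theorem, and $2\Rightarrow1$ is trivial.

Assume 1, and put $F_i=\tilde E_i|_{A_i}$. For $G\in\{E,F\}$, write $A^G=*_B(A_i,G_i)$. By the Blanchard–Dykema theorem, the $A_i$ generate a copy of $A^F$ in the target. So there is a homomorphism $A^E\to A^F$ that is the identity on the factors. We must show that $E_i=F_i$ for all $i$.

Let $\mathcal T^G$ be the universal unital C\*-algebra generated by a homomorphic image of $A_{\rm full}$ and a sharp family $(Q_i)$ relative to $(G_i)$. By Theorem 1 and the last sentence of §2, the image of $A_{\rm full}$ in $\mathcal T^G$ is $A^G$. Thus every state of $A^F$, regarded as a state of $A_{\rm full}$, extends both to $\mathcal T^F$ and to $\mathcal T^E$. In every representation of $\mathcal T^G$ on a space $K$,
$$(\ker G_i)\,Q_iK\subset P_iK\subset Q_jK\qquad(i\ne j). \tag{3}$$

Distinguish an index $1\in I$. Call a state of $A^F$ *pinned* if it has extensions to $\mathcal T^E$ and to $\mathcal T^F$ that both take the value $1$ on $Q_j$ for all $j\ne1$. It suffices that both extensions vanish on $Q_1$.

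**Lemma 9.** *Suppose that the pinned states separate the points of $B$, and that $B$ acts faithfully on $\bigoplus_{j\ne1}X_j^\circ$. Then $E_i=F_i$ for all $i$.*

*Proof.* Let $\omega$ be pinned and let $j\ne1$. For $G\in\{E,F\}$, the GNS vector $\eta$ of the extension to $\mathcal T^G$ lies in $Q_jK$. Hence $\omega(E_j(a))=\omega(a)=\omega(F_j(a))$ for $a\in A_j$. It follows that $E_j=F_j$.

Now let $u\in\ker E_j=\ker F_j$ and $a\in A_1$. By (3), $u\eta\in Q_1K$. Therefore
$$\omega(u^*au)=\omega\big(E_j(u^*G_1(a)u)\big)$$
for both choices of $G$. So $d=E_1(a)-F_1(a)$ satisfies $E_j(u^*du)=0$ for all such $u$. By polarization, $d$ acts as zero on every $X_j^\circ$ with $j\ne1$. Hence $d=0$. ∎

### Hypothesis (a)

Take $i_0=1$, and let $d\in B$ be nonzero and self-adjoint. After changing its sign if necessary, choose $\delta>0$ with $b=(d-\delta)_+\ne0$. Then $bdb\ge\delta b^2$.

Given $\varepsilon>0$, choose $y_k\in A_1b$ as in the definition of properly infinite index. Choose a representation $\nu$ of $A_1$ and a unit vector $\zeta$ with $\sum_k\|\nu(y_k^*)\zeta\|^2=1$. Form $\pi_\nu$ using the expectations $F_i$. The root vector $\zeta$ defines a state $\rho^F$ on $\mathcal T^F$. Let $\rho^E$ be a state on $\mathcal T^E$ that agrees with $\rho^F$ on $A_{\rm full}$, and put
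$$\omega_\varepsilon^G=\sum_k\rho^G(y_k\,\cdot\,y_k^*).$$

These two states agree on $A_{\rm full}$, and their value at $d$ is at least $\delta$. We have $\omega_\varepsilon^F(Q_1)=0$, because each $\nu(y_k^*)\zeta$ is a root vector. In $\mathcal T^E$,
$$\omega_\varepsilon^E(Q_1)\le\Big\|\sum_ky_kQ_1y_k^*\Big\|=\big\|[Q_1y_k^*y_lQ_1]\big\|\le\big\|[E_1(y_k^*y_l)]\big\|<\varepsilon .$$
A weak\* cluster point of the pairs $(\omega_\varepsilon^E,\omega_\varepsilon^F)$ as $\varepsilon\to0$ gives a pinned state $\omega$ with $\omega(d)\ge\delta$. Lemma 9 applies. ∎

### Hypothesis (b)

Write $\phi_i=E_i$ and $\psi_i=F_i$. If some $\phi_i$ is not faithful, it has infinite index. The same is true if $A_i$ is infinite-dimensional, because $A_i$ then contains arbitrarily many pairwise orthogonal positive elements of norm one. In either case hypothesis (a) holds. So assume that **every $A_i$ is finite-dimensional and every $\phi_i$ is faithful.**

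Call a projection $e\in A_i$ *generic* if $0<\psi_i(e)<1$. Then also $0<\phi_i(e)<1$.

Generic projections are dense among the projections other than $0$ and $1$. To see this, fix $e\neq0,1$. The functions $u\mapsto\psi_i(ueu^*)$ and $u\mapsto\psi_i(u(1-e)u^*)$ are real-analytic on the connected unitary group of $A_i$. Neither vanishes identically, since $\psi_i$ is nondegenerate. So both are nonzero on a dense set.

We use the following part of Voiculescu's computation for two free projections [VDN, Example 3.6.7]. If $e,f$ are free projections whose expectations lie in $(0,1)$, then the distribution of $efe$ gives $(0,1)$ positive mass and has no atom in $(0,1)$.

**Lemma 10.** *Let $e\in A_1$ and $f\in A_2$ be generic. There is a state $\omega$ of $A^\psi$ with the following property. For $\gamma\in\{\phi,\psi\}$ and any state extension of $\omega$ to $\mathcal T^\gamma$, with GNS space $K$ and cyclic vector $\eta$,*
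$$Q_1Q_2\eta=0\qquad\text{and}\qquad\eta\in eQ_1K .$$

*Proof.* The spectrum of $efe$ in $A^\psi$ contains some $t\in(0,1)$. Choose $\omega$ with $\omega((efe-t)^2)=0$. Then $efe\,\eta=t\eta$, and so $e\eta=\eta$.

Let $\tau$ be the free product state for $\gamma$, and let $\mu$ be the distribution of $efe$ under $\tau$. Then $\mu(\{t\})=0$. Put $e^\circ=e-\gamma_1(e)$ and $f^\circ=f-\gamma_2(f)$.

Let $\zeta\in Q_1Q_2K$ be a unit vector. By (3), every nonempty alternating word in $e^\circ,f^\circ$ maps $\zeta$ into $P_1K+P_2K$, which is orthogonal to $\zeta$. So $\zeta$ implements $\tau$ on the algebra generated by $e$ and $f$. Its spectral measure for $efe$ is therefore $\mu$, and hence $\zeta\perp\eta$. This proves $Q_1Q_2\eta=0$.

The space $eQ_1K$ is closed, because $Q_1eQ_1=\gamma_1(e)Q_1$. Let $\zeta$ be a unit vector in $eK\ominus eQ_1K$. Then $Q_1\zeta=0$, so $\zeta\in Q_2K$. By (3), its vector state $\sigma$ vanishes on the alternating words that begin and end with $f^\circ$. It also satisfies $\sigma(ex)=\sigma(xe)=\sigma(x)$.

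These properties determine a state on the unital algebra generated by $e$ and $f$, and the state $\tau(e\cdot e)/\tau(e)$ has them too. Since $e$ commutes with $efe$, the spectral measure of $\zeta$ is thus at most $\mu/\tau(e)$. Again $\zeta\perp\eta$. As $\eta\in eK$, we conclude that $\eta\in eQ_1K$. ∎

Suppose first that $|I|\ge3$. Given $j$, label two other indices $1$ and $2$. By Lemma 10, $\eta\in(P_1+P_2)K\subset Q_jK$ for both choices of $\gamma$. Hence $\phi_j=\omega|_{A_j}=\psi_j$, as required.

Now let $I=\{1,2\}$, labelled so that $\dim A_1\ge3$. Fix a generic $f\in A_2$. For generic $e\in A_1$, write $\eta=e\eta'$ with $\eta'\in Q_1K$. Then $\omega(a)=\gamma_1(eae)/\gamma_1(e)$ for $a\in A_1$ and for both choices of $\gamma$. By density,
$$\psi_1(e)\,\phi_1(eae)=\phi_1(e)\,\psi_1(eae)\qquad(a\in A_1) \tag{4}$$
for every projection $e\ne0,1$ in $A_1$.

We also have the following reduction.

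> $(\ast)$ It suffices to find a generic $e\in A_1$ and a nonzero $a\in A_1e$ with $\phi_1(a)=\psi_1(a)=0$.

Indeed, in that case $a\eta=a\eta'\in P_1K$ for both choices of $\gamma$, and $\omega(a^*a)=\phi_1(a^*a)/\phi_1(e)>0$. So $\omega(a^*\cdot a)/\omega(a^*a)$ is pinned, and Lemma 9 applies.

There are three cases.

*Case 1: the unit of $A_1$ is a sum of at least three minimal projections.* For any two minimal projections $e_1,e_2$, we have $e_1\vee e_2\ne1$. Apply (4) with $e=e_1\vee e_2$ and $a=e_1,e_2$. This gives
$$\psi_1(e_1)/\phi_1(e_1)=\psi_1(e_2)/\phi_1(e_2).$$
Minimal projections span $A_1$, so $\psi_1=\phi_1$. Now let $e$ be a sum of two orthogonal minimal projections. It is generic, and $A_1e\cap\ker\phi_1\ne0$. So $(\ast)$ applies.

*Case 2: $A_1=M_2$ and $\psi_1$ is faithful.* The space $\ker\phi_1\cap\ker\psi_1$ has complex dimension at least two. The determinant therefore vanishes at some nonzero element $a$ of it. The support projection $e$ of $a^*a$ has rank one, so it is generic. Again $(\ast)$ applies.

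*Case 3: $A_1=M_2$ and $\psi_1$ is pure.* We show that this case cannot occur. By the Blanchard–Dykema theorem we may replace $A_2$ by $C^*(1,f)$.

Let $A_1$ act on $\mathbb C^2$ in the usual way. Let $Q_1$ be the rank-one support projection of $\psi_1$, and put $Q_2=1-Q_1$. Let $f$ act as a rank-one projection with $Q_2fQ_2=\psi_2(f)Q_2$. Then $(Q_1,Q_2)$ is a sharp family relative to $\psi$. We obtain a representation of $A^\psi$, and hence one of $A^\phi$. By Theorem 1(b), it has a ping-pong family $(q_1,q_2)$ relative to $\phi$. In particular $q_1+q_2\ge1$.

If a projection $g\in A_i$ acts with rank one, then (P) gives
$${\rm Tr}(q_ig)=\|gq_i^{1/2}\|^2\le\phi_i(g).$$
Thus ${\rm Tr}\,q_2\le1$, and $q_1\le\varrho$, where $\varrho$ is the density matrix of $\phi_1$. Since ${\rm Tr}(q_1+q_2)\ge2$, this forces $q_1=\varrho$.

Let $v_1,v_2$ be an orthonormal eigenbasis of $\varrho$, with eigenvalues $s_1,s_2>0$ and associated matrix units $u_{kl}$. Take $a_k=u_{1k}$ and $h_k=s_k^{-1/2}v_k$ in (P). The left side is $\|2v_1\|^2=4$, and the right side is $2$. This is a contradiction.

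The exceptional case $\mathbb C^2*\mathbb C^2$ was treated in §4, so Theorem 3 is proved. ∎

## 6. Proofs of Theorem 4 and Corollary 5

**Necessity in Theorem 4.** Realize $A\subset\mathcal B(K)$ with a sharp family. Extend the common extension further to a ucp map $\Theta$ on $\mathcal B(K)$, and put
$$\chi_i(b)=\Theta(bQ_i),\qquad\Gamma_i(a)=\begin{pmatrix}\Theta(a)&\Theta(aQ_i)\\ \Theta(Q_ia)&\Theta(Q_iaQ_i)\end{pmatrix}.$$
These maps are cp and satisfy the stated identities. The map $\theta_B-\sum_{i\in I_0}(\theta_B-\chi_i)$ is $b\mapsto\Theta\big(b(1-\sum_{i\in I_0}P_i)\big)$, which is cp.

**Sufficiency in Theorem 4.** We dilate the $\theta_i$ to maps that have a sharp family.

Stinespring's theorem for $\Gamma_i$ gives a representation $\nu_i$ of $A_i$ on a space $K_i$, and operators $V_i,W_i:H\to K_i$, such that
$$V_i^*\nu_i(a)V_i=\theta_i(a),\qquad W_i^*\nu_i(a)W_i=\chi_i(E_i(a)),\qquad W_i^*\nu_i(b)V_i=\chi_i(b)$$
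for $a\in A_i$ and $b\in B$. Let $e_i\in\nu_i(B)'$ be the projection onto the closed span of $\nu_i(B)W_iH$. The second identity gives
$$e_i\nu_i(a)e_i=\nu_i(E_i(a))e_i. \tag{5}$$
The second and third identities give $W_i^*\nu_i(b)(V_i-W_i)=0$, so $e_iV_i=W_i$.

Put $N_i=(1-e_i)K_i$ and $U_i=(1-e_i)V_i:H\to N_i$. Then $U_i^*\nu_i(b)U_i=(\theta_B-\chi_i)(b)$. In particular each $\theta_B-\chi_i$ is cp. By hypothesis, the sum of these maps converges pointwise strongly, and $\theta_B-\sum_i(\theta_B-\chi_i)$ is cp. Let $U_\varnothing:H\to N_\varnothing$ be a Stinespring dilation of this last map.

Let $\beta$ be the direct sum representation of $B$ on $N=N_\varnothing\oplus\bigoplus_iN_i$. The operator $U=(U_\varnothing,(U_i)_i):H\to N$ satisfies $U^*\beta(b)U=\theta_B(b)$, so it is an isometry. Let $Q_i$ be the projection onto $N\ominus N_i$. Then
$$U^*\beta(b)Q_iU=\chi_i(b)=W_i^*\nu_i(b)W_i .$$
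Hence $\nu_i(b)W_ih\mapsto\beta(b)Q_iUh$ defines an isometric $B$-map $e_iK_i\to Q_iN$. Together with the identity of $N_i$, it gives an isometric $B$-map $J_i:K_i\to N$ such that
$$J_ie_i=Q_iJ_i,\qquad J_iV_i=U.$$

The projection $J_iJ_i^*$ commutes with $\beta(B)$ and with $Q_i$. Define
$$\Theta_i(a)=J_i\nu_i(a)J_i^*+(1-J_iJ_i^*)\beta(E_i(a)).$$
These maps are ucp, they restrict to $\beta$ on $B$, and $U^*\Theta_i(\cdot)U=\theta_i$. By (5), $(Q_i)$ is a sharp family for them. By Theorem 1(a), $*\Theta_i$ is defined on $A$. Its compression by $U$ is the required common extension. ∎

**Proof of Corollary 5.** Take $B=H=\mathbb C$ in Theorem 4. Each $\chi_i$ is then a number $c_i\ge0$, and the last condition of the theorem reads $\sum_i(1-c_i)\le1$. A map $\Gamma_i$ exists exactly when there are vectors $V,W$ in some representation of $A_i$ that implement $\omega_i$ and $c_i\phi_i$, with $\langle W,V\rangle=c_i$.

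If $c_i>0$, normalizing $W$ shows that $c_i\le{\rm Fid}(\omega_i,\phi_i)$. Conversely, if unit vectors $\xi,\eta$ implement $\omega_i,\phi_i$, then $V=\xi$ and $W=\langle\eta,\xi\rangle\eta$ realize $c_i=|\langle\eta,\xi\rangle|^2$. The set of possible values $c_i$ is closed, by weak\* compactness of bounded sets of cp maps into $M_2$. So its maximum is ${\rm Fid}(\omega_i,\phi_i)$, and the corollary follows. ∎

As a check, take $n\ge2$ copies of $C^*(\mathbb Z/2)$ with their canonical traces, and let each $\omega_i$ take the value $t$ on the generator. Then ${\rm Fid}(\omega_i,\phi_i)=(1+\sqrt{1-t^2})/2$. The criterion becomes $n|t|\le2\sqrt{n-1}$, in agreement with Kesten's norm for the $n$-regular tree.
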